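# Brownian motion of three-dimensional solitons in a Bose-Einstein condensate with impurities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Impurity atoms in a second internal state damp solitons in a Bose-Einstein condensate and drive their Brownian motion. The existing scattering theory is one-dimensional. It predicts no friction when the two states interact equally, as they nearly do in $^{87}$Rb. We calculate this friction in three dimensions, without fitting parameters. For a kink under any transverse confinement, the low-temperature friction is fixed exactly by the shift of the kink's oscillation frequency from $\omega_z/\sqrt2$. For tight confinement we obtain the force, noise and lifetime at every velocity. For a solitonic vortex at low temperature, the friction per unit length is $C\hbar n_{\rm I}$, where $n_{\rm I}$ is the thermal impurity density and $C=5.5\pm0.8$ for a saturated cloud. Condensed impurities exert no force. For the experiment of Aycock *et al.* we estimate a damping time of order one second.

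## I. Introduction

Solitons keep their shape as they travel through shallow water, optical fibers and Bose-Einstein condensates (BECs). Their surroundings nevertheless push them about and eventually destroy them. Cold atoms allow these processes to be studied with a reservoir whose microscopic properties are known.

A slow soliton in an elongated BEC has a negative inertial mass $m_s$. Its position obeys

$$
-|m_s|\ddot z=-\gamma\dot z+|m_s|\omega^2z+f(t),\tag{1}
$$

where $\omega$ is its oscillation frequency and $\langle f(t)f(t')\rangle=2\gamma k_{\rm B}T\delta(t-t')$. The friction coefficient $\gamma$ sets both the diffusion and the rate $\Gamma=\gamma/|m_s|$ at which the soliton accelerates.

Aycock *et al.* [1] controlled soliton diffusion and decay in $^{87}$Rb by adding atoms in a second spin state. They modeled the soliton as a one-dimensional (1-D) Pöschl-Teller well of index $\lambda\approx1.5$. Hurst *et al.* [2] developed this theory further. They found $\lambda(\lambda-1)=2g'/g$ for equal masses, where $g$ and $g'$ are the intraspecies and interspecies couplings, and showed that friction vanishes at integer $\lambda$.

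In the $F=1$ manifold of $^{87}$Rb the couplings agree to about $0.5\%$ [3]. The interspecies energy density is then $g|\varphi|^2|\psi|^2$, twice the value used in Ref. [1], and $\lambda=2$. The 1-D theory therefore gives essentially no friction in the system it was built to describe. Moreover, the solitons in that experiment were expected to be solitonic vortices, for which the theory makes no prediction. Here we show how the soliton's transverse structure produces friction, both for kinks and for solitonic vortices.

We build on several earlier ideas. Friction from a condensate's own excitations was calculated in Refs. [4–6], and we eliminate transverse modes as in Refs. [5,6]. In 1-D, phonon backscattering has been related to a soliton's thermodynamic properties [7,8], and the force from a second-component wave has been studied [9]. The drag of $^3$He on vortices in helium and their inverse-square attraction are classic subjects [10], and impurity states bound to a BEC vortex are known [11]. Recent theories of vortex friction in BECs [12,13] treat a single-species bath to second order in the coupling. The impurity phase shifts of a vortex are of order one, so we keep all orders.

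## II. Physical system

We consider atoms of mass $m$ with two internal states and equal couplings $g$, in a waveguide with transverse potential $U(\boldsymbol\rho)$. The condensate $\varphi$ and the dilute impurity field $\psi$ evolve under the same operator:

$$
i\hbar\partial_t\varphi=H\varphi,\qquad i\hbar\partial_t\psi=H\psi,\qquad
H=-\frac{\hbar^2\nabla^2}{2m}+U+g|\varphi|^2-\mu .\tag{2}
$$

The background has line density $n_1$, peak density $n_0$, sound speed $c$ and healing length $\xi=\hbar/\sqrt{2mgn_0}$. Thermal impurities have Bose occupation $\bar n(\epsilon)$ and fugacity $\mathcal Z$. We call the cloud saturated when $\mathcal Z\to1$.

As in Ref. [1], we treat the condensate in mean-field theory, neglect the impurities' effect on the soliton profile, keep only elastic scattering, and leave the soliton's bound states empty. All results below refer to this model.

Equation (2) shows that **the condensate wavefunction is itself an exact impurity state**. An impurity condensate at rest therefore passes through a moving soliton as $\psi\propto\varphi$, with no reflected wave, in any geometry and at any velocity.

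This also holds at finite impurity fraction. The Hamiltonian and the total density are invariant under global rotations of the two internal states, and such a rotation removes a uniform condensed impurity fraction. The coherent reflection proposed in Ref. [1] as a decay mechanism is thus absent for equal couplings.

## III. Coupling to impurities

Thermal impurities do scatter. Let $S_{ba}$ be the amplitude for a stationary soliton to scatter waveguide channel $a$ into channel $b$, with signed axial wave numbers $k_a$ and $k_b$. Then (see methods)

$$
\gamma=\frac{\hbar}{4\pi k_{\rm B}T}\int d\epsilon\;\bar n(1+\bar n)\sum_{a,b}|S_{ba}|^2(k_a-k_b)^2 .\tag{3}
$$

This is the usual scattering form of a friction coefficient [14]. It reduces to the formula of Ref. [1] when the channels do not mix. Our task is to evaluate it for three-dimensional solitons.

### A. Friction on a kink

Let $N_s<0$ be the atom number of a stationary kink relative to the background. For any transverse confinement below the kink's instability threshold, its reflection probability at small $k$ is

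$$
R(k)\simeq k^2\ell^2,\qquad
\ell=\frac{|m_s|-2m|N_s|}{2mn_1}=\frac{|N_s|}{2n_1}\left(\frac{\omega_z^2}{\omega^2}-2\right).\tag{4}
$$

The last form uses $\omega^2=\omega_z^2\,mN_s/m_s$, the known frequency in a weak axial trap $\omega_z$ [15,16]. Equation (4) involves no expansion in $\mu/\hbar\omega_r$, where $\omega_r$ is the radial trap frequency.

At low temperature only the lowest channel is occupied. Using $\int_0^\infty\epsilon^2\bar n(1+\bar n)\,d\epsilon=2(k_{\rm B}T)^3{\rm Li}_2(\mathcal Z)$ in Eq. (3) gives

$$
\gamma\simeq\frac{16}{\pi}\,\hbar\ell^2\left(\frac{mk_{\rm B}T}{\hbar^2}\right)^2{\rm Li}_2(\mathcal Z).\tag{5}
$$

**The kink's oscillation frequency thus determines its friction.** The leading term vanishes precisely at the 1-D value $\omega=\omega_z/\sqrt2$, and departures from that value have been measured [17]. For a saturated cloud $\gamma\propto T^2$, compared with $T^4$ for phonons [18].

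For tight harmonic confinement we can treat all momenta and all soliton velocities $v$. Define

$$
b=\ln(4/3)\,\frac{mc^2}{\hbar\omega_r},\qquad \kappa=\sqrt{1-v^2/c^2},
$$

and allow a small mismatch $\Delta=g'/g-1$. To leading order in $b$ and $\Delta$, in units $\hbar=m=c=1$,

$$
R(k,v)=\frac{4\pi^2}{9}\,\frac{\left[\Delta-b\,(k^2-v^2)\right]^2}{\sinh^2(\pi k/\kappa)},\tag{6}
$$

where $k$ is measured in the soliton frame. The $\Delta$ term is the 1-D result [2]. For $^{87}$Rb, $b$ exceeds $|\Delta|$ once $mc^2\gtrsim0.02\,\hbar\omega_r$. At $\Delta=0$ the reflection vanishes for $k=\pm v$, as Sec. II requires.

For $\Delta=0$ and a saturated cloud with $mc^2\ll k_{\rm B}T\ll\hbar\omega_r$, the force at every subsonic velocity is

$$
F=-\gamma v\left(1-\frac{v^2}{c^2}\right)^2,\qquad
\gamma=\frac{16\zeta(3)}{3\pi^3}\,b^2\,\frac{mk_{\rm B}T}{\hbar}.\tag{7}
$$

The noise strength is $2k_{\rm B}T\gamma(1-v^2/c^2)^2$, so the fluctuation-dissipation relation holds at finite velocity as well.

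### B. Friction on a solitonic vortex

In a wide waveguide the soliton is a vortex line crossing the cloud. Inside a Thomas-Fermi condensate, the trap and the mean field add to a flat potential for the impurities, so their thermal density $n_{\rm I}$ is uniform.

At distance $r\gg\xi$ from the line, the circulating flow lowers this potential by $\hbar^2/2mr^2$, whatever the local density. This attraction has no length scale, so even very slow atoms scatter strongly. As $k\xi\to0$, the phase shifts for angular momentum $\pm j$ become

$$
\delta_j=\frac\pi2\left(j-\sqrt{j^2-1}\right)\quad(j\ge1),\qquad
\tan\delta_0=\tanh\!\left(\frac\pi2\right)\tan\left[\chi_0-\ln(k\xi)\right].\tag{8}
$$

The core enters only through the constant $\chi_0$. For $k_{\rm B}T\ll\mu$, a straight line of length $\Lambda$ moving normal to itself then has

$$
\gamma=C\,\hbar n_{\rm I}\Lambda,\qquad C=4\left[0.864+\langle\cos^2\delta_0\rangle\right],\tag{9}
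$$

where the brackets denote a thermal average. We do not compute $\chi_0$, but it has little effect. For every value of $\chi_0$,

$$
3.45<C<7.46\quad(\text{any }\mathcal Z),\qquad |C-5.54|<0.75\quad(\mathcal Z\to1).\tag{10}
$$

**To this accuracy the friction is independent of the scattering length, the condensate density and the core size.**

Equations (8)–(10) are derived for a straight line in a uniform condensate. We apply them to a waveguide of radius $R_\perp$ by adding the forces on independent line elements. This local approximation requires $k_TR_\perp\gg1$, where $k_T=\sqrt{2mk_{\rm B}T}/\hbar$. Scattering then occurs close to the line, and a scattered atom rarely returns to it.

For unequal couplings or an impurity mass $m_{\rm I}$, the attraction is multiplied by $\eta=m_{\rm I}g'/mg$. The large-$j$ phase shifts become $(\pi/2)(j-\sqrt{j^2-\eta})$, so $C>0$ for every $\eta\neq0$. The frictionless points of the 1-D theory [2] do not exist for a vortex.

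### C. Soliton lifetime

Reference [2] obtained a lifetime by extrapolating Eq. (1) to the speed of sound. Our forces let us follow the whole decay. We take a uniform waveguide and an initial velocity with $|m_s|v_{\rm i}^2\gg k_{\rm B}T$, so that noise can be neglected.

For a kink obeying Eq. (7), the time for the fractional density dip to fall from $\kappa_{\rm i}^2$ to a detection threshold $\kappa_*^2$ is

$$
\tau=\frac1\Gamma\left[\frac1\kappa-\operatorname{artanh}\kappa\right]_{\kappa_{\rm i}}^{\kappa_*},\qquad\Gamma=\frac{\gamma c}{4\hbar n_1}.\tag{11}
$$

A vortex in a rectangular box waveguide of width $W\gg k_T^{-1}$ instead drifts to the wall in a finite time,

$$
\tau=\frac1{2\Gamma}\ln\left[1+\left(\frac{\pi\hbar}{2mWv_{\rm i}}\right)^2\right],\qquad
\Gamma=\frac{\pi C}{4}\frac{n_{\rm I}}{n_0}\frac{\hbar}{mW^2}.\tag{12}
$$

In a harmonic waveguide, a slow vortex has $\Lambda=2R_\perp$. The straight-line model of Ku *et al.* [19] gives $|m_s|\approx16\pi mn_0R_\perp^3/[9\ln(R_\perp/\xi)]$, so

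$$
\Gamma\approx\frac{9C}{8\pi}\frac{n_{\rm I}}{n_0}\frac{\hbar}{mR_\perp^2}\ln\frac{R_\perp}{\xi}.\tag{13}
$$

The experiment [1] had $\mu\approx h\times1$ kHz, $\omega_r=2\pi\times115$ Hz and $T=10(5)$ nK. These give $R_\perp\approx4.2\ \mu$m, $\xi\approx0.24\ \mu$m, $n_0\approx130\ \mu{\rm m}^{-3}$ and a saturated $n_{\rm I}\approx0.40\ \mu{\rm m}^{-3}$. Equation (13) yields

$$
\Gamma\approx0.7\ {\rm s}^{-1},
$$

ranging from $0.3$ to $1.3\ {\rm s}^{-1}$ over the temperature uncertainty. This is the time scale on which the solitons disappeared. The comparison tests only the order of magnitude, since $k_{\rm B}T/\mu\approx0.2$, $k_TR_\perp\approx8$, and the mass is an approximate one.

### D. Soliton diffusion

For small oscillations with $\Gamma\ll\omega$, Eq. (1) gives the period-averaged variance

$$
{\rm Var}(z)=\frac{k_{\rm B}T}{|m_s|\omega^2}\left(e^{\Gamma t}-1\right)\simeq Dt,\qquad D=\frac{\gamma k_{\rm B}T}{m_s^2\omega^2},\tag{14}
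$$

where the linear form holds for $\Gamma t\ll1$. Equations (5), (7) and (9) now determine $D$. For a solitonic vortex in a harmonic trap of axial radius $R_z$, the straight-line model gives

$$
D\approx\frac{9C}{32\pi^2}\,\frac{n_{\rm I}k_{\rm B}T}{\hbar n_0^2}\,\frac{R_z^2}{R_\perp^3}.\tag{15}
$$

The expressions for $D$ in Refs. [1,2] contain an additional term proportional to $v_{\rm i}^2$. It arises from using $\langle z^2\rangle$ without subtracting $\langle z\rangle^2$, and it cancels from the variance.

That term dominated the comparison with experiment. With $R_z=125\ \mu$m, Eq. (15) gives $D\approx1\ \mu{\rm m}^2/{\rm s}$, far below the measured values of hundreds of $\mu{\rm m}^2/{\rm s}$ or more. The experimental trap was strongly anharmonic, which converts a spread in energy into a growing spread in oscillation phase. We have not modeled this effect and do not claim to reproduce the measured $D$.

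## IV. Conclusion and outlook

With equal couplings, impurity friction comes from a soliton's transverse structure. For a kink it is fixed at low temperature by quantities measurable without impurities. For a solitonic vortex it is about $5.5\,\hbar n_{\rm I}$ per unit length.

Reference [1] found that the lifetime kept falling after the impurities condensed. Our symmetry argument shows that no theory with equal couplings and identical traps can produce this at fixed temperature and total density. The cause must break the symmetry or change the state of the cloud, and we have not identified it. Inelastic capture into the core, which lies outside our model, may also shorten the lifetimes calculated here.

Two experiments would test the theory directly. Measuring the frequency and damping of the same kink would test Eqs. (4) and (5). Following a vortex in a box waveguide would test Eq. (12) and measure $C$.

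## Materials and Methods

### Force and noise

We work in the frame of a soliton moving at velocity $v$. An incoming wave of energy $\epsilon$ in channel $a$ has laboratory energy $\epsilon+\hbar k_av+mv^2/2$, which sets its occupation $\bar n_a$. Its flux is $\bar n_a\,d\epsilon/2\pi\hbar$.

The momentum transferred to the soliton is described by the matrix $\hbar Q$, with $Q=K-S^\dagger KS$ and $K={\rm diag}(k_a)$. The mean force and, by Wick's theorem, the noise strength $\mathcal N=\int dt\,\langle\delta F(t)\delta F(0)\rangle$ are [14]

$$
F=\int\frac{d\epsilon}{2\pi}\sum_{a,b}\bar n_a|S_{ba}|^2(k_a-k_b),\qquad
\mathcal N=\hbar\int\frac{d\epsilon}{2\pi}\sum_{a,b}|Q_{ab}|^2\,\bar n_a(1+\bar n_b).\tag{16}
$$

Each row and column of $|S_{ba}|^2$ sums to one. Occupations that are independent of $a$ therefore give no force, and the velocity dependence of $S$ drops out at first order in $v$.

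The remaining part of $\bar n_a$ is $-\bar n(1+\bar n)\hbar k_av/k_{\rm B}T$. Unitarity also gives

$$
2\sum_{a,b}|S_{ba}|^2k_a(k_a-k_b)=\sum_{a,b}|S_{ba}|^2(k_a-k_b)^2={\rm Tr}\,Q^2 .
$$

Equation (3) follows, together with $\mathcal N=2\gamma k_{\rm B}T$ at $v=0$.

### Scattering from a kink at low energy

We set $\hbar=m=1$. The stationary kink $\varphi_s$ is real and odd in $z$, and it approaches $\pm\varphi_0(\boldsymbol\rho)$ exponentially. We assume that it belongs to a smooth family of traveling solitons and that $H$ has no normalizable zero mode. Such a mode marks the onset of a transverse instability.

**Zero-energy solutions.** One solution is $\varphi_s$ itself. To construct an even solution, expand the traveling soliton as $\varphi_s+iv\phi_1+O(v^2)$. Here $\phi_1$ is real and even, and $\phi_1\to a\varphi_0$ for some constant $a$.

At first order in $v$, Eq. (2) gives $H\phi_1=-\partial_z\varphi_s$. Direct differentiation gives $H(z\varphi_s)=-\partial_z\varphi_s$. Hence

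$$
u=z\varphi_s-\phi_1,\qquad Hu=0,\qquad u\to(|z|-a)\,\varphi_0 .
$$

Up to normalization, these are the only solutions of definite parity that grow at most linearly. Indeed, Green's identity forces the asymptotes of two solutions with the same parity to be proportional. If they were independent, a combination of them would be a normalizable zero mode.

**Relation to the mass.** The traveling soliton has phase step $\Delta\theta=\theta(-\infty)-\theta(\infty)=\pi-2va$. By continuity, its integrated current is $N_sv$. Its canonical momentum is $P=N_sv+n_1\Delta\theta$ up to a constant [16]. Therefore

$$
m_s=\frac{dP}{dv}=N_s-2n_1a .
$$

**Phase shifts.** At small energy $k^2/2$, write the even and odd solutions asymptotically as

$$
\psi_e\to\varphi_0\sin(k|z|+\delta_e),\qquad
\psi_o\to{\rm sgn}(z)\,\varphi_0\cos(k|z|+\delta_o).
$$

Then $R=\sin^2(\delta_o-\delta_e)$. As $k\to0$, the suitably normalized solutions tend to $u$ and $\varphi_s$, by the uniqueness just shown. Comparing $\psi_e$ with $u$ gives $\delta_e\simeq-ka$.

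For $\psi_o$, we apply Green's identity to $\varphi_s$ and $\psi_o$ and subtract the asymptotic part. This gives the exact relation

$$
\sin\delta_o=\frac{k}{2n_1}\int d^3r\left[\varphi_s\psi_o-\varphi_0^2\cos(k|z|+\delta_o)\right].\tag{17}
$$

The integral tends to $N_s$, so $\delta_o\simeq kN_s/2n_1$. Finally,

$$
\delta_o-\delta_e\simeq k\left(a+\frac{N_s}{2n_1}\right)=k\,\frac{2N_s-m_s}{2n_1},
$$

which is Eq. (4).

### Scattering from a moving kink

Let $g_1$ be the 1-D coupling and $n$ the total line density. The interaction couples the transverse ground state to the $j$th axially symmetric mode, of excitation energy $2j\hbar\omega_r$, with amplitude $2^{-j}g_1n$. Second-order perturbation theory [5,6] gives the energy per length

$$
-n\sum_{j\ge1}\frac{4^{-j}g_1^2n^2}{2j\hbar\omega_r}=-\ln(4/3)\,\frac{g_1^2n^3}{2\hbar\omega_r}.
$$

This depends only on the total density, so it acts equally on both internal states.

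We now set $\hbar=m=c=1$ and $w=1-n/n_1$. Relative to the background, the condensate feels the potential $-w-\tfrac32bw^2$. For a traveling wave, continuity gives the flow velocity $-vw/(1-w)$, and the remaining equation integrates to

$$
w'^2=4w^2\left[\kappa^2-(1-b)w-bw^2\right].
$$

Its solution is

$$
w=\frac{2\kappa^2}{1-b+\sqrt{(1-b)^2+4b\kappa^2}\,\cosh2\kappa z}
=\kappa^2\sigma\left[1+b(1-2\kappa^2+\kappa^2\sigma)\right]+O(b^2),
$$

where $\sigma={\rm sech}^2\kappa z$. The impurity potential is then

$$
-(1+\Delta)w-\tfrac32bw^2\simeq-\kappa^2\sigma+V_1,\qquad
V_1=-\kappa^2\sigma\left[\Delta+b(1-2\kappa^2)+\tfrac52b\kappa^2\sigma\right].\tag{18}
$$

The first term is reflectionless. With $x=\kappa z$ and $p=k/\kappa$, its scattering states are $\psi_k=e^{ipx}(p+i\tanh x)/(p-i)$. To first order, the reflection amplitude is $(ik)^{-1}\int V_1\psi_k^2\,dz$.

Let $I_s=\int\sigma^se^{2ipx}dx$, so that $I_1=2\pi p/\sinh\pi p$. Integration by parts gives

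$$
I_2=\tfrac23(p^2+1)I_1,\qquad I_3=\tfrac15(p^2+4)I_2,\qquad
\int\sigma^s\tanh x\;e^{2ipx}dx=\frac{ip}{s}I_s .
$$

The integrals $M_s=\int\sigma^s(p+i\tanh x)^2e^{2ipx}dx$ are therefore

$$
M_1=-\tfrac13(p^2+1)I_1,\qquad M_2=\tfrac2{15}(p^2-1)(p^2+1)I_1 .
$$

Substitution gives an amplitude of modulus $\kappa I_1|\Delta-b(k^2-v^2)|/3k$, which is Eq. (6).

The expansion fails only for $k\lesssim|\Delta+bv^2|$, where $R$ saturates. For $\Delta=0$ this window contributes to the force at order $b^4$.

As an independent check, the oscillation frequency of this model is known [20]: in our notation, $\omega_z^2/\omega^2=2-2b/3+O(b^2)$. With $|N_s|\simeq2n_1$, Eq. (4) gives $R=(2bk/3)^2$. This agrees with Eq. (6) at $\Delta=v=0$ and small $k$.

For a saturated cloud with $k_{\rm B}T\gg1$, the two incoming occupations are $2k_{\rm B}T/(k\pm v)^2$. To leading order in $R$, Eq. (16) becomes

$$
F=-\frac{8k_{\rm B}Tv}{\pi}\,\mathcal I,\qquad
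\mathcal N=\frac{16(k_{\rm B}T)^2}{\pi}\,\mathcal I,\qquad
\mathcal I=\int_0^\infty\frac{k^3R\,dk}{(k^2-v^2)^2}.
$$

At $\Delta=0$, the zero of $R$ cancels the denominator. Using $\int_0^\infty x^3dx/\sinh^2x=3\zeta(3)/2$, we find $\mathcal I=2\zeta(3)b^2\kappa^4/3\pi^2$. This gives Eq. (7) and its noise.

### Scattering from a vortex

We measure lengths in units of $\xi$ and write $\varphi=\sqrt{n_0}f(r)e^{i\theta}$. The profile satisfies $0<f<1$ for $r>0$, and $1-f^2=r^{-2}+O(r^{-4})$ at large $r$ [21]. An impurity with angular momentum $\pm j$ and wave number $k$ normal to the line obeys

$$
u_j''+\frac{u_j'}{r}+\left(k^2-\frac{j^2}{r^2}+1-f^2\right)u_j=0 .\tag{19}
$$

We match solutions at $r_0=k^{-1/2}$. Inside $r_0$ we drop $k^2$. Outside it we replace $1-f^2$ by $r^{-2}$, which gives Bessel functions of order $\nu=\sqrt{j^2-1}$. In the variable $\ln r$, each dropped term has integral $O(k)$ over its region. The matching error is therefore $O(k)$, up to logarithms. There are three cases.

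**Case $j=1$.** The regular zero-energy solution is exactly $f$, by Eq. (2). It tends to a constant and contains no $\ln r$ term. It therefore matches $J_0(kr)$, giving $\delta_1=\pi/2$. A generic core would add corrections of order $1/\ln k$, which the symmetry removes.

**Case $j\ge2$.** At zero energy, write $u_j=fh$. Then

$$
(rf^2h')'=(j^2-1)f^2h/r .
$$

The regular solution starts positive and increasing, and this equation keeps it so. It cannot behave as $r^{-\nu}$, so it grows as $r^\nu$ and matches $J_\nu(kr)$. Hence $\delta_j=(\pi/2)(j-\nu)$.

**Case $j=0$.** The order is $\nu=i$, and the zero-energy solution behaves as $\cos(\ln r+\theta_0)$, as is familiar for inverse-square potentials [22]. It matches ${\rm Re}[e^{i\chi}J_i(kr)]$ with

$$
\chi=\chi_0-\ln k,\qquad\chi_0=\theta_0+\ln2+\arg\Gamma(1+i).
$$

At large $r$, $J_i(kr)\propto\cos(kr-\pi/4-i\pi/2)$. This gives $\tan\delta_0=\tanh(\pi/2)\tan\chi$ and completes Eq. (8). Equivalently, $e^{2i\delta_0}=(e^{2i\chi}+q)/(1+qe^{2i\chi})$ with $q=e^{-\pi}$, so

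$$
\cos^2\delta_0=\frac{1+q}{2}+\frac{1-q^2}{2}\sum_{s\ge1}(-q)^{s-1}\cos2s\chi .\tag{20}
$$

**Friction.** For scattering amplitude $(2\pi k)^{-1/2}\sum_{j\in\mathbb Z}(e^{2i\delta_{|j|}}-1)e^{ij\theta}$, the transport cross section is

$$
\sigma_{\rm tr}=\frac4k\,\Sigma(k),\qquad\Sigma=\sum_{j\ge0}\sin^2(\delta_j-\delta_{j+1}).
$$

We may take $k\to0$ term by term. Indeed $0<1-f^2\le A/r^2$ for some constant $A$, so Sturm comparison gives $0\le\delta_j\le(\pi/2)(j-\sqrt{j^2-A})$ for $j^2>A$. The terms of $\Sigma$ are thus $O(j^{-2})$ uniformly in $k$.

The $j=0$ term is $\cos^2\delta_0$. The others sum to

$$
0.8331+0.0227+0.0049+0.0017+\cdots=0.864 .
$$

We restore units and let $k_\perp$ be the wave number normal to the line, with $\epsilon_\perp=\hbar^2k_\perp^2/2m$. Linearizing the momentum flux in the vortex velocity gives

$$
\frac\gamma\Lambda=\frac{\hbar^2}{2k_{\rm B}T}\int\frac{d^3k}{(2\pi)^3}\,\bar n(1+\bar n)\,k_\perp^2\,\frac{\hbar k_\perp}{m}\,\sigma_{\rm tr}
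=\frac{4\hbar}{k_{\rm B}T}\int\frac{d^3k}{(2\pi)^3}\,\bar n(1+\bar n)\,\epsilon_\perp\Sigma .\tag{21}
$$

Integration by parts shows that the weight $\bar n(1+\bar n)\epsilon_\perp$ integrates to $k_{\rm B}Tn_{\rm I}$. This gives Eq. (9), with the thermal average defined by that weight. The first bound in Eq. (10) follows from $0\le\cos^2\delta_0\le1$.

For the second bound, the constant term in Eq. (20) gives $C=4[0.864+(1+q)/2]=5.54$. The $s$th harmonic involves $\epsilon_\perp^{\pm is}$. Expanding $\bar n(1+\bar n)=\sum_{l\ge1}l\,e^{-l\epsilon/k_{\rm B}T}$ at $\mathcal Z=1$, we find that its average has modulus at most

$$
B_s=|\Gamma(2+is)|\,\frac{|\zeta(3/2+is)|}{\zeta(3/2)},\qquad
|\Gamma(2+is)|^2=\frac{(1+s^2)\pi s}{\sinh\pi s}.
$$

With $|\zeta(3/2+i)|=1.254$, we have $B_1=0.354$. For $s\ge2$, $B_s\le|\Gamma(2+2i)|<0.343$. The harmonics therefore change $C$ by at most

$$
2(1-q^2)\left[0.354+\frac{0.343\,q}{1-q}\right]<0.74 ,
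$$

which completes Eq. (10).

### Kinetic theory of the soliton

Scattering is elastic in the soliton frame, so the soliton's energy changes at the rate $Fv$. Since $dE=v\,dP$, we have $\dot P=F$.

For the kink, $dP/dv=-4\hbar n_1\kappa/c$ at leading order in $b$. Equation (7) then gives $\dot v=\Gamma\kappa^3v$, or

$$
\dot\kappa=-\Gamma\kappa^2(1-\kappa^2).
$$

This integrates to Eq. (11).

For a vortex of length $\Lambda$ displaced by $y$ from the center of a box waveguide, let $\vartheta=\pi y/W$. The method of images gives

$$
v=-\frac{\pi\hbar}{2mW}\tan\vartheta,\qquad P=2\pi\hbar n_0\Lambda y .
$$

Away from the wall, this speed is far below the impurities' thermal speed, so $F=-\gamma v$ applies. Hence $\dot\vartheta=\Gamma\tan\vartheta$ and $\sin\vartheta=e^{\Gamma t}\sin\vartheta_{\rm i}$. Setting $|\sin\vartheta|=1$ gives Eq. (12).

Finally, Eq. (1) has the response function $G(t)=e^{\Gamma t/2}\sin(\bar\omega t)/\bar\omega$, with $\bar\omega^2=\omega^2-\Gamma^2/4$. For a soliton launched from the trap center,

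$$
\langle z\rangle=v_{\rm i}G(t),\qquad
{\rm Var}(z)=\frac{2\gamma k_{\rm B}T}{m_s^2}\int_0^tG(t')^2\,dt' .
$$

The variance is independent of $v_{\rm i}$, and averaging over a period gives Eq. (14).

A vortex in a harmonic trap follows ellipses of aspect ratio $R_\perp/R_z$, with $P=2\pi\hbar n_{\rm 2D}y$ and $n_{\rm 2D}=4n_0R_\perp/3$ [19]. Thus $|m_s|\omega=2\pi\hbar n_{\rm 2D}R_\perp/R_z$. Inserting this and Eq. (9) into Eq. (14) gives Eq. (15).

## References

[1] L. M. Aycock, H. M. Hurst, D. K. Efimkin, D. Genkina, H.-I Lu, V. Galitski, and I. B. Spielman, arXiv:1608.03916; Proc. Natl. Acad. Sci. USA **114**, 2503 (2017). Our comments refer to the arXiv text.

[2] H. M. Hurst, D. K. Efimkin, I. B. Spielman, and V. Galitski, Phys. Rev. A **95**, 053604 (2017).

[3] D. M. Stamper-Kurn and M. Ueda, Rev. Mod. Phys. **85**, 1191 (2013).

[4] P. O. Fedichev, A. E. Muryshev, and G. V. Shlyapnikov, Phys. Rev. A **60**, 3220 (1999).

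[5] A. Muryshev, G. V. Shlyapnikov, W. Ertmer, K. Sengstock, and M. Lewenstein, Phys. Rev. Lett. **89**, 110401 (2002).

[6] S. Sinha, A. Yu. Cherny, D. Kovrizhin, and J. Brand, Phys. Rev. Lett. **96**, 030406 (2006).

[7] D. A. Takahashi, arXiv:1201.2138.

[8] M. Schecter, D. M. Gangardt, and A. Kamenev, Ann. Phys. **327**, 639 (2012); K. A. Matveev and A. V. Andreev, Phys. Rev. B **86**, 045136 (2012).

[9] D. Ciurla, P. Forgács, Á. Lukács, and T. Romańczukiewicz, arXiv:2307.02925.

[10] G. W. Rayfield and F. Reif, Phys. Rev. **136**, A1194 (1964); R. J. Donnelly, *Quantized Vortices in Helium II* (Cambridge University Press, 1991).

[11] J. E. H. Braz and H. Terças, arXiv:1910.08434.

[12] Z. Mehdi, J. J. Hope, S. S. Szigeti, and A. S. Bradley, arXiv:2205.04065.

[13] N. A. Krause and A. S. Bradley, arXiv:2612.32175.

[14] M. Büttiker, Phys. Rev. B **46**, 12485 (1992); N. Bode, S. Viola Kusminskiy, R. Egger, and F. von Oppen, Phys. Rev. Lett. **107**, 036804 (2011).

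[15] V. V. Konotop and L. Pitaevskii, Phys. Rev. Lett. **93**, 240403 (2004).

[16] R. G. Scott, F. Dalfovo, L. P. Pitaevskii, and S. Stringari, Phys. Rev. Lett. **106**, 185301 (2011).

[17] A. Weller *et al.*, Phys. Rev. Lett. **101**, 130401 (2008).

[18] D. M. Gangardt and A. Kamenev, Phys. Rev. Lett. **104**, 190402 (2010).

[19] M. J. H. Ku *et al.*, Phys. Rev. Lett. **113**, 065301 (2014).

[20] A. M. Kamchatnov and M. Salerno, arXiv:0907.1987.

[21] R.-M. Hervé and M. Hervé, Ann. Inst. H. Poincaré Anal. Non Linéaire **11**, 427 (1994).

[22] K. M. Case, Phys. Rev. **80**, 797 (1950); J. Audretsch, V. D. Skarzhinsky, and B. L. Voronov, arXiv:quant-ph/0004065.
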